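\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathbb D}
\newcommand{\sO}{\mathscr O}
\newcommand{\vv}{\mathbf v}
\newcommand{\cEnd}{\mathcal{E}\!{\it nd}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spl}{Spl}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Defi}[Thm]{Definition}

\begin{document}

\title[O'Grady's tenfolds for every smooth cubic]{O'Grady's tenfolds from sheaves on the variety of lines of every smooth cubic fourfold}
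\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every smooth cubic fourfold, we realize a hyper-K\"ahler compactification of the intermediate Jacobian fibration, and of its twisted version, as a smooth connected component of a moduli space of sheaves on the variety of lines. Any generic polarization can be used. In the untwisted case, all polarizations can be used if and only if the cubic contains neither a plane nor a cubic scroll.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $Y\subset\PP^5$ be a smooth cubic fourfold, and let $X=F(Y)$ be its variety of lines, with Pl\"ucker polarization $h$. The lines in a hyperplane section $Y_H$ form a Lagrangian surface $Z_H\subset X$. Donagi and Markman \cite{DoM} showed that the degree zero line bundles on the smooth surfaces $Z_H$ form a symplectic open subset of a moduli space of sheaves on $X$, and raised the question of what happens along its boundary. Bottini \cite[Theorem 1.1]{Bot} answered it for a \emph{general} cubic: the closure is a smooth connected component of the moduli space, isomorphic to the hyper-K\"ahler tenfold of Laza--Sacc\`a--Voisin \cite{LSV}. Here we treat all smooth cubics, including those for which some $Z_H$ is reducible or non-reduced.

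If $Y_H$ is smooth, let $C_l\subset Z_H$ be the curve of lines meeting a given line $l$. For $k\in\Z$, let $P_k$ be the $10$-dimensional family of sheaves on $X$ given by the line bundles algebraically equivalent to $kC_l$ on such $Z_H$. It is the intermediate Jacobian fibration if $3\mid k$, and Voisin's twisted fibration \cite{Voi} otherwise. Let $\vv_k$ be the Mukai vector of these sheaves. Given a polarization $\lambda$, we write $M^\circ_{\vv_k}(X,\lambda)$ for the closure of $P_k$ in the moduli space $M_{\vv_k}(X,\lambda)$ of semistable sheaves. We call $\lambda$ \emph{generic} if every sheaf in this closure is slope stable.

\begin{Thm}[Corollary \ref{cor:generic}, Theorems \ref{thm:smooth} and \ref{thm:HK}]\label{thm:main}
Let $Y$ be any smooth cubic fourfold, and let $k\in\Z$.
\begin{enumerate}
\item For any polarization $\lambda$, every slope stable sheaf in $M^\circ_{\vv_k}(X,\lambda)$ is Cohen--Macaulay, and is a smooth point of $M_{\vv_k}(X,\lambda)$.
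\item If $\lambda$ is generic, then $M^\circ_{\vv_k}(X,\lambda)$ is a connected component of $M_{\vv_k}(X,\lambda)$. It is a hyper-K\"ahler manifold of type OG10, and the support map to $\PP^5$ is a Lagrangian fibration.
\item The generic polarizations are open and dense in the rational ample cone of $X$.
\end{enumerate}
\end{Thm}

The assumption on $\lambda$ in (2) cannot be removed. In fact, we determine exactly the cubics for which Bottini's theorem holds with no condition on the polarization.

\begin{Thm}[Section \ref{sec:sharp}]\label{thm:sharp}
For a smooth cubic fourfold $Y$ the following are equivalent.
\begin{enumerate}
\item[(a)] $Y$ contains neither a plane nor a rational normal cubic scroll.
\item[(b)] For every polarization $\lambda$, the variety $M^\circ_{\vv_0}(X,\lambda)$ is a connected component of $M_{\vv_0}(X,\lambda)$ consisting of smooth points, and it is hyper-K\"ahler of type OG10.
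\item[(c)] The variety $M^\circ_{\vv_0}(X,h)$ is smooth, and as a set it is a connected component of $M_{\vv_0}(X,h)$.
\end{enumerate}
\end{Thm}

One natural question is left open: we do not know whether $M_{\vv_k}(X,\lambda)$ has other connected components, even when $Y$ is general.

\subsection{Strategy of the proof}
As in \cite{Bot}, we convert Lagrangian sheaves into hyperholomorphic bundles by a Fourier--Mukai transform along a Lagrangian fibration. Two things prevent a direct application of that method. A given $X$ usually has no Lagrangian fibration, and the smoothness of the reduced component, which \cite{Bot} takes from \cite{LSV}, is not available.

\subsubsection{Changing the cubic}
We work with one hyperplane $H=\{x_5=0\}$ at a time. Adding $x_5^2\ell$ to the equation of $Y$, with $\ell$ linear, does not change the first infinitesimal neighborhood of $Z_H$. So it does not change $\Ext^1(G,G)$ for any sheaf $G$ on $Z_H$. It does move the period, enough to reach a variety of lines with a Lagrangian fibration adapted to $\lambda|_{Z_H}$.

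\subsubsection{Smoothness}
On the new fourfold, stable sheaves on $Z_H$ become stable hyperholomorphic bundles. The moduli space of these is locally a union of quaternionic linear spaces. We show that if the tangent space jumps anywhere on our component, then it jumps along a symplectic subvariety of codimension $2$. Such a subvariety would contain sheaves coming from smooth or one-nodal cubic threefolds, and this is excluded by an estimate from \cite{Bot}.

\subsection{Related works}
The closest result is due to Dutta and Marquand \cite{DuM}. They assume that $Y$ contains no plane, no cubic scroll, and no hyperplane section with a singularity of corank $3$; this removes three divisors from the moduli space of cubics \cite{MV2}. They prove that the \emph{normalization} of the reduced compactified Picard scheme is then hyper-K\"ahler. Theorem \ref{thm:main} makes the normalization unnecessary, controls the scheme structure of the ambient moduli space, and covers the three divisors.

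Hyper-K\"ahler compactifications for all smooth cubics were constructed by Sacc\`a \cite{Sac} using the minimal model program, without a modular interpretation. We use her theorem after smoothness has been established. Bottini and Carini \cite{BC} combine the transform of \cite{Bot} with formality to study semi-rigidity of the sheaves on a dense set of cubics. The wall classes used for Theorem \ref{thm:sharp}, and their relation to planes and scrolls, come from Mongardi and Onorati \cite{MoO}.

\subsection{Structure of the paper}
Section \ref{sec:surfaces} treats stability on singular surfaces of lines. In Section \ref{sec:deform} we deform the cubic, and in Section \ref{sec:bundles} we transform the sheaves into bundles. Section \ref{sec:local} contains the local analysis. The main theorems are proved in Section \ref{sec:proofs}.

\subsection{Notations and conventions}
\begin{itemize}
\item We work over $\C$. Closures carry the reduced structure.
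\item The Beauville--Bogomolov--Fujiki form is $q$, and $\sigma$ denotes a symplectic form.
\item If $G$ is a pure two-dimensional sheaf on $X$ and $\lambda$ is ample on its support, then $\mu_\lambda(G)=(\ch_3(G)\cdot\lambda)/(\ch_2(G)\cdot\lambda^2)$. Slope stability is tested on non-zero subsheaves whose support cycle is strictly smaller than that of $G$.
\item $\Spl(X)$ is the algebraic space of simple sheaves on $X$.
\end{itemize}

\section{Singular surfaces of lines}\label{sec:surfaces}

\subsection{Review: lines on cubic threefolds}
We refer to \cite[Chapters 5 and 6]{Huy23} for the classical facts. The scheme of lines of a cubic threefold with isolated singularities is a local complete intersection surface. Indeed, it is smooth of dimension $2$ at the lines avoiding the singular points, and the lines through a point form a family of dimension at most $2$. Hence these surfaces vary in flat families. This applies to every $Z_H$, whose class $c\in H^4(X,\Z)$ satisfies
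\begin{equation}\label{eq:class}
c^2=27,\qquad c\cdot x\cdot y=\tfrac54\,q(h,x)\,q(h,y)\quad\text{for }x,y\in H^2(X,\C),
\end{equation}
where $q(h)=6$. Let $\widetilde Z_H$ be the disjoint union of resolutions of the components of $Z_H$. Since $c\cdot\sigma\bar\sigma=0$, the form $\sigma$ pulls back to zero on $\widetilde Z_H$. Therefore so does the transcendental part of $H^2(X,\Q)$.

If $Y_H$ is smooth, then $K_{Z_H}=h\equiv3C_l$, $b_1(Z_H)=10$, and $\bigwedge^2H^1(Z_H,\C)\cong H^2(Z_H,\C)$. It follows that $\vv_k=e^{kh/3}\vv_0$, and that a sheaf $G$ with this Mukai vector has $\ch_3(G)=\frac{2k-3}{6}hc$ and
\begin{equation}\label{eq:slope}
\mu_\lambda(G)=\frac{2k-3}{q(h,\lambda)}.
\end{equation}

From now on $k$ is fixed. A \emph{limit sheaf} is a fiber of a flat family of sheaves on $X$, over a smooth connected curve, whose general member lies in $P_k$. It is an $\sO_{Z_H}$-module with support cycle $[Z_H]$, for a unique $H$. Every point of $M^\circ_{\vv_k}(X,\lambda)$ is represented by a semistable limit sheaf.

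\begin{Lem}\label{lem:ext}
\begin{enumerate}
\item If $G\in P_k$, then $\ext^1(G,G)=10$, and $a\wedge b\mapsto ab-ba$ is an isomorphism $\bigwedge^2\Ext^1(G,G)\to\Ext^2(G,G)$.
\item If $Y_H$ is smooth or has a single node, and $G$ is a Cohen--Macaulay sheaf of rank $1$ on $Z_H$, then $\ext^1_X(G,G)\le11$.
\end{enumerate}
\end{Lem}

\begin{proof}
For a line bundle $G$ on a smooth $Z_H$ there is a multiplicative spectral sequence $H^p(Z_H,\Omega^r)\Rightarrow\Ext^{p+r}_X(G,G)$. It gives $\ext^1(G,G)\le10$. If $G\in P_k$ equality holds, because $\dim P_k=10$. So all classes of degree $1$ survive. Then so do their products, which proves (1). The nodal case of (2) is \cite[Corollary 5.10]{Bot}; for line bundles see also the proof of \cite[Lemma 8.4]{Bot}.
\end{proof}

\subsection{Subcycles}
A \emph{proper subcycle} of $Z_H$ is a $2$-cycle $\Sigma$ such that $\Sigma$ and $[Z_H]-\Sigma$ are both effective and non-zero.

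\begin{Prop}\label{prop:subcycles}
If $\Sigma$ is a proper subcycle of $Z_H$, there is $\xi\in\NS(X)\cap h^\perp$ with $\Sigma\cdot\xi^2\neq0$.
\end{Prop}

\begin{proof}
Transcendental classes vanish on $\widetilde Z_H$, so it is enough to find $\xi$ in $h^\perp\subset H^2(X,\Q)$. This is a topological statement, and we first reduce it to the case of a cone.

Let $F$ be the equation of $Y$. Choose coordinates such that $H=\{x_5=0\}$ and $S=Y_H\cap\{x_0=0\}$ is smooth. The threefolds $V_s=\{F(sx_0,x_1,\dots,x_4,0)=0\}$ are isomorphic to $Y_H$ for $s\ne0$, while $V_0$ is the cone over $S$. By flatness, $\Sigma$ specializes to a proper subcycle of the surface of lines of $V_0$. The pairs $(s,Q)$, with $Q$ a quadratic form such that $F(sx_0,x_1,\dots,x_4,0)+x_5Q$ is smooth, form a connected space. It contains a pair defining $Y$, and the pair $(0,x_0^2+x_5^2)$. So we may assume $Y_H=V_0$.

The lines through the vertex form a copy of $S$ in $X$. Each line $e_i\subset S$ spans with the vertex a plane $\Pi_i\subset Y$. The other components of $Z_H$ are the $27$ dual planes $\Pi_i^\vee$, and $\Pi_i^\vee\cap S=e_i$. We have $c\cdot S=0$, $h^2\cdot S=3$ and $c\cdot\Pi_i^\vee=h^2\cdot\Pi_i^\vee=1$. Hence \eqref{eq:class} gives
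\[
[Z_H]=6S+\sum_{i=1}^{27}\Pi_i^\vee,\qquad\text{and so}\qquad \Sigma=aS+\sum_{i\in I}\Pi_i^\vee
\]
for some $0\le a\le 6$ and some set $I$ of lines. On $Y$ one has $\Pi_i\cdot\Pi_j=1-2\,e_i\cdot e_j$. The form $(h\cdot x)(h\cdot y)-2\,x\cdot y$ on $H_2(S,\Q)$ is positive definite, so the composition $H_2(S,\Q)\to H_2(X,\Q)\to H_4(Y,\Q)$ is injective. Thus every primitive $x\in H^2(S,\Q)$ is the restriction of some $\xi\in H^2(X,\Q)$. Since $\sum e_i=9h$ on $S$, we get $c\cdot h\cdot\xi=0$, that is, $\xi\in h^\perp$.

If the statement fails, then
\begin{equation}\label{eq:frame}
a\,x^2+\sum_{i\in I}(e_i\cdot x)^2=0\qquad\text{for every primitive }x\in H^2(S,\Q).
\end{equation}
Put $\epsilon_i=e_i-h/3$, so that $\epsilon_i\cdot\epsilon_j=e_i\cdot e_j-\frac13$. Taking the trace of \eqref{eq:frame} with respect to the intersection form gives $6a=\frac43|I|$. So $(a,|I|)$ is $(2,9)$ or $(4,18)$. Replacing $\Sigma$ by $[Z_H]-\Sigma$, we may assume it is $(2,9)$. Take $j\in I$, and let $m$ be the number of other lines in $I$ that meet $e_j$. For $x=\epsilon_j$, equation \eqref{eq:frame} reads
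\[
0=-\frac83+\frac{16}9+\frac{4m+(8-m)}9=\frac m3 .
\]
So $S$ contains nine pairwise disjoint lines, which is impossible since $b_2(S)=7$.
\end{proof}

\subsection{Generic polarizations}

\begin{Lem}\label{lem:open}
Let $Z\subseteq X$ be a closed subscheme on which $\lambda\in\NS(X)_\Q$ is ample. The members of a bounded family of $\mu_\lambda$-stable two-dimensional sheaves on $Z$ are $\mu_{\lambda'}$-stable for all $\lambda'$ close to $\lambda$.
\end{Lem}

\begin{proof}
Put $\lambda$ in the interior of a simplex whose vertices $\lambda_i$ are rational and ample on $Z$. Consider the saturated subsheaves $G'$ that violate stability at some point of the simplex. The class $\ch_2(G')$ takes finitely many values, so $\max_i\ch_3(G')\cdot\lambda_i$ is bounded below. By Grothendieck's lemma \cite[Lemma 1.7.9]{HL}, applied at each vertex, these subsheaves form a bounded family. Stability on the simplex is therefore given by finitely many strict inequalities.
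\end{proof}

We call an integral ample class $\lambda$ \emph{numerically generic} if $q(h,\lambda)$ does not divide $2(2k-3)\,\Sigma\cdot\lambda^2$, for any proper subcycle $\Sigma$ of any $Z_H$.

\begin{Lem}\label{lem:numgeneric}
The rays of numerically generic classes are dense in the ample cone. If $\lambda$ is numerically generic, a $\mu_\lambda$-semistable sheaf with support cycle $[Z_H]$ and slope \eqref{eq:slope} is $\mu_\lambda$-stable.
\end{Lem}

\begin{proof}
Let $G'$ be a subsheaf with the same slope and support cycle $\Sigma$. Then $2(2k-3)\,\Sigma\cdot\lambda^2$ is the product of $q(h,\lambda)$ and the integer $2\ch_3(G')\cdot\lambda=\chi(G'(\lambda))-\chi(G'(-\lambda))$. This proves the second claim.

Proper subcycles have bounded degree, so they have finitely many classes. Let $\psi(\xi)$ be the product of the $\Sigma\cdot\xi^2$ over these classes. By Proposition \ref{prop:subcycles} it is a non-zero polynomial on the lattice $\NS(X)\cap h^\perp$. Let $p$ be a large prime. Every lattice point lies within a distance independent of $p$ from some $\xi$ with $p\nmid\psi(\xi)$. For $\lambda=ph+\xi$ we have $q(h,\lambda)=6p$ and $\Sigma\cdot\lambda^2\equiv\Sigma\cdot\xi^2\not\equiv0\pmod p$. The classes $h+\xi/p$ obtained this way are dense in $h+h^\perp$.
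\end{proof}

\begin{Cor}\label{cor:generic}
The generic polarizations are open and dense in the rational ample cone. If $Y$ contains no plane and no cubic scroll, then every polarization is generic.
\end{Cor}

\begin{proof}
Density follows from Lemma \ref{lem:numgeneric}. If $\lambda$ is generic and $\lambda'$ is close to it, the sheaves in $M^\circ_{\vv_k}(X,\lambda)$ are $\mu_{\lambda'}$-stable by Lemma \ref{lem:open}. They fill up $M^\circ_{\vv_k}(X,\lambda')$ by properness, so $\lambda'$ is generic.

If some polarization is not generic, then some $Z_H$ has a proper subcycle. By Proposition \ref{prop:subcycles}, a class in $h^\perp$ has non-zero degree on a curve in $Z_H$. The incidence correspondence identifies $h^\perp$ with the primitive cohomology of $Y$. So this curve sweeps out a surface in $Y_H$ whose class in $Y$ has non-zero primitive part, and the divisor class group of $Y_H$ has rank at least $2$. By \cite{MV1}, a cubic threefold with isolated singularities and this property is a cone, or contains a plane or a cubic scroll. A cone also contains planes.
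\end{proof}

\section{Deformations fixing a surface of lines}\label{sec:deform}

In this section we fix a hyperplane $H=\{x_5=0\}$ such that $Y_H$ is singular, and write $Z=Z_H$. For a linear form $\ell$, set $Y_\ell=\{F+x_5^2\ell=0\}$ and $X_\ell=F(Y_\ell)$. All the $X_\ell$ contain $Z$.

\begin{Lem}\label{lem:firstorder}
For a coherent sheaf $G$ on $Z$ there is a natural isomorphism $\Ext^1_X(G,G)\cong\Ext^1_{X_\ell}(G,G)$. The same holds for the relative $\Ext^1$ sheaves of a flat family of sheaves on $Z$.
\end{Lem}

\begin{proof}
Let $I$ be the ideal of the Grassmannian of lines in $H$, inside that of lines in $\PP^5$. The equations of $X$ and $X_\ell$ agree modulo $I^2$. Every extension of two $\sO_Z$-modules is annihilated by $I^2$, so both groups classify the same extensions. This argument works over any base.
\end{proof}

\subsection{The period map}
Let $\DD$ be a small contractible neighborhood of $\ell=0$. Over it we identify $H^2(X_\ell)$ with $H^2(X)$, and choose symplectic forms $\sigma_\ell$ depending holomorphically on $\ell$.

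\begin{Lem}\label{lem:rank}
The period map $\ell\mapsto[\sigma_\ell]$ has rank at least $4$ at the origin.
\end{Lem}

\begin{proof}
Let $R$ be the Jacobian ring of $F$. By Griffiths' description of the differential, the kernel is $K=\{\ell\in R_1\mid x_5^2\ell=0\}$.

First we check that $x_5^2\ne0$ in $R$. Suppose that $\partial_vF=x_5^2$ for a vector $v$. At a singular point of $Y_H$, the form $dF$ is a non-zero multiple of $dx_5$. Evaluating there gives $v_5=0$. Then $\partial_v^2F=0$, so $[v]$ is a singular point of $Y$, a contradiction.

The rest of the argument is as in \cite{AR}. Since $R$ is Gorenstein with socle in degree $6$, we have $x_5^2R_4\neq0$, hence $(R/KR)_4\ne0$. But $R/KR$ is a quotient of an Artinian complete intersection of quadrics in $6-\dim K$ variables, so it vanishes in degrees greater than $6-\dim K$. Thus $\dim K\le2$.
\end{proof}

Let $T\subset H^2(X,\Q)$ be the smallest subspace whose complexification contains all the $\sigma_\ell$, and let $N=T^\perp$. For very general $\ell$ we have $N=\NS(X_\ell)_\Q$, so $H^2(X,\Q)=N\oplus T$. By Lemma \ref{lem:rank}, $T$ is indefinite of dimension at least $5$. Every $\sigma_\ell$ vanishes on $\widetilde Z$, hence so does $T$. Therefore a class $\lambda\in\NS(X)$ and its projection $\lambda_N\in N$ are numerically equivalent on $Z$.

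Following \cite{Mar14}, a hyper-K\"ahler manifold is \emph{non-special} if $H^{2,0}\oplus H^{0,2}$ contains no non-zero rational class.

\begin{Lem}\label{lem:NL}
There is a non-empty open cone $\Omega\subset T_\R$ of vectors of negative square with the following property. For every rational $\xi\in\Omega$ there is $\ell\in\DD$ such that $X_\ell$ is non-special and $\NS(X_\ell)_\Q=N\oplus\Q\xi$.
\end{Lem}

\begin{proof}
We identify $\eta\in T_\C$ with the function $\ell\mapsto q(\eta,\sigma_\ell)$ on $\DD$, which vanishes identically only if $\eta=0$. Choose $\xi_0\in T_\R$ vanishing at the origin with non-zero differential. It is a $(1,1)$-class orthogonal to $h$, so $q(\xi_0)<0$. After shrinking $\DD$, the zero locus $D_\xi$ of any $\xi\in T_\C$ near $\xi_0$ is a smooth connected hypersurface. The period map is non-constant on it by Lemma \ref{lem:rank}.

Let $K^j_\xi\subset T_\C$ consist of the functions vanishing to order at least $j$ along $D_\xi$. For $\xi$ outside a proper analytic subset, $K^1$, $K^2$ and $K^3$ are vector bundles. We claim that there $K^1_\xi=\C\xi$. If $\eta=\xi^ju$ is a local section of $K^j$, its derivative with respect to $\xi$ in a direction $\zeta\in T_\C$ is
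\[
\xi^{j-1}(j\,\zeta u+\xi\,\partial_\zeta u)\in T_\C.
\]
For $j=1$ this shows that multiplication by $u|_{D_\xi}$ preserves the non-zero finite-dimensional space $T_\C|_{D_\xi}$. It has an eigenvector, so $u|_{D_\xi}$ is constant. Thus $K^1_\xi=\C\xi\oplus K^2_\xi$. For $j=2$ the derivative lies in $K^1_\xi$, so $\zeta u|_{D_\xi}$ is constant for every $\zeta$. As the period is not constant on $D_\xi$, this forces $u|_{D_\xi}=0$. Hence $K^2=K^3$, and by the case $j=3$ this bundle is stable under differentiation. So $K^2_\xi$ is locally independent of $\xi$. Its elements vanish on an open subset of $\DD$, so $K^2=0$, proving the claim.

A proper analytic subset does not contain all real points near $\xi_0$. So $K^1_\xi=\C\xi$ on a non-empty open subset of $T_\R$, and we let $\Omega$ be the cone over it. For rational $\xi\in\Omega$, a very general $\ell\in D_\xi$ has the required N\'eron--Severi group. It is also non-special. Otherwise we could normalize $\sigma_\ell$ on an open subset of $D_\xi$ to be holomorphic with constant real part, and the period would be constant.
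\end{proof}

\subsection{Lagrangian fibrations}
On a projective manifold of type $\mathrm{K3}^{[2]}$, a \emph{wall class} is a class in $\NS$ of square $-2$, or of square $-10$ and divisibility $2$. The ample cone is one of the chambers into which their orthogonal hyperplanes cut the positive cone \cite[Theorem 5.1]{DeM}.

\begin{Lem}\label{lem:cusp}
Let $f\ne0$ be an integral nef isotropic class on such a manifold, orthogonal to no wall class. If $x\in\NS_\Q$ and $q(x,f)>0$, then $x+tf$ is ample for $t\gg0$.
\end{Lem}

\begin{proof}
If a wall class $w$ is orthogonal to a positive class $y$, the Cauchy--Schwarz inequality in $y^\perp$ gives $1\le q(w,f)^2\le10\,q(y,f)^2/q(y)$. So no wall meets the convex subset $\{q(y)>10\,q(y,f)^2\}$ of the positive cone. This subset contains $x+tf$ for $t\gg0$. Applying this to an ample $x$, we see that it lies in the ample cone.
\end{proof}

Let $(S,B)$ be a K3 surface with a nef class of square $2$, such that
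\begin{equation}\label{eq:long}
\text{every non-zero class in $\NS(S)\cap B^\perp$ has square less than $-10$.}
\end{equation}
Then $B$ is ample. Moreover every curve in $|B|$ is integral, since a component $C$ with $B\cdot C=1$ would give $(B-2C)^2=4C^2-2\ge-10$. Let $W\to|B|=\PP^2$ be the relative compactified Jacobian of degree $0$.

\begin{Defi}
A variety of lines $X'$ is \emph{well fibered} if it is a Tate--Shafarevich twist $\pi:X'\to\PP^2$ of such a $W$, by an element of the identity component of the Tate--Shafarevich group (see \cite[Section 3.1]{Bot}). We denote by $f$ and $f'$ the pullbacks to $X'$ and $W$ of the class of a line.
\end{Defi}

\begin{Prop}\label{prop:fibered}
Let $\lambda$ be a polarization on $X$, and let $\Gamma$ be a bounded family of $\mu_\lambda$-stable two-dimensional sheaves on $Z$. There is $\ell\in\DD$ such that $X'=X_\ell$ is well fibered, $f$ is ample on $Z$, and all sheaves in $\Gamma$ are $\mu_f$-stable.
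\end{Prop}

\begin{proof}
\textbf{Choice of $f$.} Let $N_\Z$ and $T_\Z$ be the lattices of integral classes, and choose an integer $d>0$ with $d\,H^2(X,\Z)\subset N_\Z\oplus T_\Z$. We have $q(\lambda_N)\geq q(\lambda)>0$. Since $h$ and $\lambda$ are both ample on $X$, no wall class in $N$ is orthogonal to a point of the segment $[h,\lambda_N]$. Choose $\nu\in N_\Z$, with ray close to that of $\lambda_N$, such that:
\begin{itemize}
\item no wall class in $N$ is orthogonal to a point of $[h,\nu]$;
\item $\nu$ is ample on $Z$, and the sheaves in $\Gamma$ are $\mu_\nu$-stable;
\item every non-zero class in $N_\Z\cap\nu^\perp$ has square less than $-10d^2$.
\end{itemize}
The second condition can be met by Lemma \ref{lem:open}, and the third only removes a locally finite set of hyperplanes. Put $m=q(\nu)$.

By Meyer's theorem $T$ is isotropic over $\Q$. So the affine quadric $\{q(\xi)=-m\}$ in $T$ is rational, satisfies weak approximation, and is unbounded over every $\Q_p$. Choose a rational point $\xi$ of it that lies in $\Omega$ and is $p$-adically very large for the primes $p\mid2m$. Let $n\in\Q_{>0}$ be such that $n\xi$ is primitive in $T_\Z$. Then $n$ has large valuation at these primes. It is integral at the others, because $n^2m\in\Z$. So we may assume that $n$ is an integer greater than $10d^2$.

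Let $X'=X_\ell$ be given by Lemma \ref{lem:NL}, and let $f$ be the primitive class on the ray of $\nu+\xi$. It is isotropic, and on $Z$ it is numerically a positive multiple of $\nu$. Any $w\in\NS(X')$ can be written as
\[
dw=w'+jn\xi\quad\text{with }w'\in N_\Z,\ j\in\Z,\qquad\text{so that}\quad d^2q(w)=q(w')-j^2n^2m.
\]
If $w\in f^\perp$, then $w'-jn\nu$ lies in $N_\Z\cap\nu^\perp$ and has square $d^2q(w)$. Hence
\begin{equation}\label{eq:flong}
q(w)<-10\qquad\text{for all }w\in\NS(X')\cap f^\perp\text{ with }w\notin\Z f.
\end{equation}

\textbf{The class $f$ is nef.} The class $h$ is ample on $X'$. So it suffices to show that no wall class $w$ is orthogonal to a point of $[h,\nu]$, or to $\nu+t\xi$ with $0\le t<1$. For $j=0$ this holds by the choice of $\nu$, so let $j\neq0$. If $w$ is orthogonal to a point of $[h,\nu]$, then $q(w')\le0$ and $d^2q(w)\le-n$. If $w$ is orthogonal to $\nu+t\xi$, then the integer $q(w',\nu)=tjnm$ has absolute value at most $|j|nm-1$. The Hodge index theorem gives
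\[
d^2q(w)\le\frac{(|j|nm-1)^2}{m}-j^2n^2m\le-n.
\]
In both cases $q(w)<-10$, so $w$ is not a wall class.

\textbf{Identification with a twist.} Markman \cite[Section 4]{Mar14} attaches to $(X',f)$ a K3 surface with a nef class $B$ of square $2$, and a Hodge isometry $B^\perp\cong f^\perp/\Z f$. Condition \eqref{eq:long} follows from \eqref{eq:flong}. In type $\mathrm{K3}^{[2]}$ the primitive isotropic classes form a single monodromy orbit, and $X'$ is non-special. So by \cite[Proposition 7.7 and Theorem 7.11]{Mar14}, the twists $W^t$ of $W$ by elements of the identity component are hyper-K\"ahler, and realize all periods in $f^\perp$ that induce the given Hodge structure on $f^\perp/\Z f$. For some $t$ we thus obtain a parallel transport Hodge isometry $H^2(X',\Z)\to H^2(W^t,\Z)$ which sends $f$ to the pullback of the class of a line. In particular $W^t$ is projective. By \eqref{eq:flong} and Lemma \ref{lem:cusp}, the isometry maps some ample class to an ample class. It is therefore induced by an isomorphism \cite[Theorem 1.3]{Mar11}.
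\end{proof}

\section{Stable bundles from singular Lagrangians}\label{sec:bundles}

In this section $X'$ is a well fibered variety of lines.

\subsection{Review: the Poincar\'e transform}
By \cite[Theorem 3.3]{Bot} there are a Brauer class $\theta$ on $W$ and a $\PP^2$-linear equivalence
\[
\Phi:\mathrm D^b(X')\to\mathrm D^b(W,\theta).
\]
Locally over $\PP^2$, its kernel is Arinkin's Poincar\'e sheaf \cite{Ari} on $X'\times_{\PP^2}W$. This sheaf is flat over $X'$, with fibers that are Cohen--Macaulay of rank $1$ on the fibers of $W$. On smooth fibers, $\Phi$ is Mukai's equivalence for abelian surfaces.

We call a sheaf on $X'$ \emph{finite} if its support is finite over $\PP^2$. By flatness of the kernel, $\Phi$ is an exact functor from finite sheaves to twisted sheaves. If $G$ is finite and Cohen--Macaulay of dimension $2$, then $\Phi(G)$ is the pushforward of a four-dimensional Cohen--Macaulay sheaf under a finite map, so it is locally free. A finite pure sheaf of dimension $2$ embeds in its $S_2$-hull, which is Cohen--Macaulay, so its transform is torsion-free.

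Finally, along the zero section $s:\PP^2\to W$ the kernel is trivial, locally over the base. Hence there is a twisted line bundle $\mathscr L$ on $\PP^2$ such that
\begin{equation}\label{eq:section}
s^*\Phi(G)\cong\pi_*G\otimes\mathscr L\qquad\text{for every finite sheaf }G.
\end{equation}

\subsection{Slope stability}
The next result extends \cite[Theorem 6.6]{Bot} to reducible and non-reduced supports. For such supports the choice of the polarization on $W$ matters.

\begin{Prop}\label{prop:stable}
Let $G$ be a finite, Cohen--Macaulay, $\mu_f$-stable sheaf of dimension $2$. Then $E=\Phi(G)$ is slope stable for some polarization $\omega$ on $W$.
\end{Prop}

\begin{proof}
Define $\kappa\in\NS(W)_\Q$ by $q(\kappa,x)=\deg s^*x$, so that $q(\kappa,f')=1$. Since $f'^\perp/\Z f'\cong B^\perp$, condition \eqref{eq:long} and Lemma \ref{lem:cusp} show that $\omega_t=\kappa+tf'$ is ample for $t\ge t_0$.

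Let $r=\rk E$. For a saturated twisted subsheaf $0\ne E'\subsetneq E$, put
\[
\delta(E')=\frac{c_1(E^\vee\otimes E')}{r\cdot\rk E'}.
\]
By the Fujiki relation, we must find $t$ such that $q(\delta(E'),\omega_t)<0$ for all $E'$.

On a general fiber, after trivializing $\theta$, the bundle $E$ is the transform of a sheaf of finite length. So it is homogeneous, that is, an iterated extension of line bundles in $\mathrm{Pic}^0$. In particular it is semistable there, which means $q(\delta(E'),f')\le0$. If the inequality is strict, then $q(\delta(E'),f')\le-1/r^2$. As $q(\delta(E'),\omega_{t_0})$ is bounded above, a single large $t$ handles all these subsheaves.

Suppose now that $q(\delta(E'),f')=0$. A saturated subsheaf of degree $0$ of a homogeneous bundle is homogeneous, and so is the quotient; this follows by induction on the rank. Hence, over a dense open subset of $\PP^2$, both $\Phi^{-1}(E')$ and $\Phi^{-1}(E/E')$ are sheaves, and the first is a subsheaf of $G$. Let $G'\subset G$ be its saturated extension to $X'$. Since $G/G'$ is pure, $G'$ is Cohen--Macaulay and $\Phi(G')$ is saturated in $E$. Therefore $E'=\Phi(G')$ is locally free, and \eqref{eq:section} gives
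\[
q(\delta(E'),\omega_t)=\deg s^*\delta(E')=\mu(\pi_*G')-\mu(\pi_*G)=\mu_f(G')-\mu_f(G)<0.\qedhere
\]
\end{proof}

A $\mu_\omega$-stable twisted bundle $E$ has a Hermite--Einstein metric \cite{Per}. Let $\Delta(E)=c_2(\cEnd(E))$, and let $\omega_I=\omega$, $\omega_J$, $\omega_K$ be the K\"ahler forms of the hyper-K\"ahler metric. We use two results of Verbitsky \cite[Section 5 and Theorem 11.1]{Ver96}, which involve only the untwisted bundle $\cEnd(E)$. The first is
\begin{equation}\label{eq:verbitsky}
\int_W\Delta(E)\,\omega_I^2\ \ge\ \int_W\Delta(E)\,\omega_J^2 .
\end{equation}
Indeed, by the Hodge--Riemann relations, the left side is a positive multiple of the squared $L^2$-norm of the curvature, and the right side is at most the same multiple. The second is that, if $\Delta(E)$ is $\mathrm{SU}(2)$-invariant, then so is the curvature of $\cEnd(E)$. In that case $E$ is called \emph{projectively hyperholomorphic}.

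\begin{Thm}\label{thm:transform}
A finite $\mu_f$-stable limit sheaf $G$ on $X'$ is Cohen--Macaulay. Its transform $\Phi(G)$ is a slope stable, projectively hyperholomorphic twisted bundle.
\end{Thm}

\begin{proof}
Let $\overline G$ be the $S_2$-hull of $G$, and let $m$ be the length of $\overline G/G$. By Proposition \ref{prop:stable}, $E=\Phi(\overline G)$ is $\mu_\omega$-stable for some $\omega$. Let $r$ be its rank. The sheaf $G$ deforms to a finite sheaf $G_1\in P_k$, and we put $E_1=\Phi(G_1)$. The transform of a point has support cycle of class $f'^2$, so
\[
\Delta(E)=\Delta(E_1)-2rm\,f'^2 .
\]
The vector $\vv_0$ is atomic \cite[Section 8]{Bec}, hence so is $\vv_k=e^{kh/3}\vv_0$. By \cite[Corollary 3.10 and proof of Proposition 2.6]{Bot}, $\Delta(E_1)$ is then of Hodge type on every deformation of $W$. In particular it is $\mathrm{SU}(2)$-invariant, and contributes equally to the two sides of \eqref{eq:verbitsky}. That inequality becomes $-4rm\,q(f',\omega)^2\ge0$. So $m=0$, and $\Delta(E)$ is invariant.
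\end{proof}

\subsection{Symplectic form}
For a simple twisted bundle $E$ on $W$, consider the alternating form
\[
\tau(a,b)=\Tr(\bar\sigma\,ab)\in H^4(W,\sO_W)=\C,\qquad a,b\in\Ext^1(E,E).
\]
Through $\Phi$, it defines a $2$-form on the open subset of $\Spl(X')$ of finite Cohen--Macaulay sheaves of dimension $2$.

\begin{Lem}\label{lem:isotropic}
The form $\tau$ vanishes on every smooth variety $R$ parametrizing a family of such sheaves that are all $\sO_{Z_H}$-modules for a fixed $H$.
\end{Lem}

\begin{proof}
Extend the family to a coherent sheaf $\mathscr G$ on $Z_H\times\overline R$, where $\overline R$ is smooth and projective. The class $\ch(\mathscr G)\in H^*(X'\times\overline R)$ is the pushforward of an algebraic class on $\widetilde Z_H\times\overline R$. So its component in $H^*(X')\otimes H^{0,2}(\overline R)$ comes from $H^{2,0}(\widetilde Z_H)\otimes H^{0,2}(\overline R)$. The Gysin map is zero on $H^{2,0}(\widetilde Z_H)$, being dual to the restriction of $\bar\sigma$. Thus this component vanishes, and so does its conjugate.

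Fix a $\theta$-twisted bundle $E_0$, and consider the untwisted complex $\mathscr E=E_0^\vee\otimes\Phi(\mathscr G)$ on $W\times\overline R$. By Grothendieck--Riemann--Roch, $\ch(\mathscr E)$ is obtained from $\ch(\mathscr G)$ by a linear map on the first K\"unneth factor. Hence $\ch_2(\mathscr E)$ has no component in $H^{0,2}(W)\otimes H^{2,0}(\overline R)$. By the Atiyah class description of the Chern character \cite[Chapter 10]{HL}, that component restricts on $R$ to a non-zero multiple of $\bar\sigma\otimes\tau$.
\end{proof}

\section{Local structure of the moduli space}\label{sec:local}

\subsection{Review: hyperholomorphic bundles}
Let $E$ be a slope stable, projectively hyperholomorphic twisted bundle on $W$. Let $A=H^*(W,\cEnd(E))$, with graded commutator $[-,-]$ and Serre pairing $\langle x,y\rangle=\Tr(xy)$. The spaces $A^0$ and $A^4$ are one-dimensional. We need the following facts from Verbitsky's Hodge theory \cite[Section 4]{Ver96} for $\cEnd(E)$.

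\emph{Quaternionic structure.} On $(0,p)$-forms, the antilinear operator $j(\alpha\otimes e)=-J\bar\alpha\otimes e^*$ preserves brackets and has square $(-1)^p$. Both $j$ and the product with $\bar\sigma$ commute with the Laplacian. So $j$ acts on $A$, preserving brackets, and makes $A^1$ a vector space over the quaternions $\mathbb H$.

\emph{Positivity.} For harmonic $a\in A^1$, the number $\tau(a,ja)$ is a fixed non-zero multiple of the squared $L^2$-norm of $a$. So $\tau$ is non-degenerate on every quaternionic subspace. If $x\in A^2$ is harmonic and traceless, then the harmonic form $\bar\sigma\wedge x$ vanishes, since $A^4$ has no traceless part. Thus $x$ is pointwise primitive, and $\langle x,jx\rangle$ is again a fixed non-zero multiple of its squared norm. We write $\|x\|^2=\langle x,jx\rangle$. Note that brackets are traceless.

\emph{Formality.} The $\bar\partial\bar\partial_J$-lemma gives quasi-isomorphisms of associative dg algebras between the Dolbeault algebra of $\cEnd(E)$ and $A$; see \cite{MeO1,MeO2}. Over Artin rings, quasi-isomorphisms identify gauge classes of Maurer--Cartan elements, and remain quasi-isomorphisms after twisting by them. So the formal deformation space of $E$ is the completion at $0$ of the cone
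\[
C=\{a\in A^1\mid[a,a]=0\}.
\]
Moreover, over any closed subscheme of this completion, the Ext algebra of the universal deformation is the cohomology of $(A\otimes\widehat\sO,[a,-])$.

\subsection{A smoothness criterion}
For $a\in C$, let $A_a$ be the cohomology algebra of $(A,[a,-])$. Thus $A^1_a$ is the kernel of $[a,-]$ on $A^1$. The linearity statement in the next lemma is a form of Verbitsky's desingularization theorem \cite{Ver99}. We include a proof because we need it for the jump loci too.

\begin{Lem}\label{lem:linear}
For $a\in C$, the subspace $A^1_a$ is quaternionic. For every $e$, the irreducible components of $C_e=\{a\in C\mid\dim A^1_a\ge e\}$ are quaternionic linear subspaces of $A^1$.
\end{Lem}

\begin{proof}
For $a,b\in A^1$, pair the Jacobi identity for $a,b,ja$ with $jb$. Since $j[ja,b]=-[a,jb]$, we get
\[
\|[a,b]\|^2-\|[ja,b]\|^2+\langle[a,ja],[b,jb]\rangle=0 .
\]
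For $b=a$ this says $\|[a,a]\|^2=2\|[a,ja]\|^2$. So if $a\in C$, then $[a,ja]=0$ and $[ja,ja]=j[a,a]=0$. The identity now shows that $[a,-]$ and $[ja,-]$ have the same kernel on $A^1$. Hence $A^1_a$ is $j$-invariant, and $C_e$ is invariant under $\mathbb H^*$.

As $\mathbb H^*$ is connected, it preserves every component of $C_e$. The complex structures $i$ and $j$ are conjugate in $\mathbb H^*$, so near a general point a component is a complex submanifold for both. Its second fundamental form $\beta$ is then bilinear for both, and
\[
ij\,\beta(u,v)=\beta(iu,jv)=ji\,\beta(u,v).
\]
So $\beta=0$. The component is an affine subspace and a cone, hence linear.
\end{proof}

The following plays the role of \cite[Theorem 7.12]{Bot}. It is local, and does not assume that the reduced moduli space is smooth.

\begin{Prop}\label{prop:purity}
Let $L$ be an irreducible component of $C$. Assume that, for general $a\in L$, we have $A^1_a=L$ and the product $\bigwedge^2L\to A^2_a$ is an isomorphism. Then either $A^1=L$, or the locus $L^{\rm jump}=\{a\in L\mid A^1_a\ne L\}$ has a component of codimension $2$ in $L$.
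\end{Prop}

\begin{proof}
By Lemma \ref{lem:linear}, $L$ is a quaternionic subspace, so $[L,L]=0$. Therefore
\[
A'=A^0\oplus L\oplus(L\cdot L)\oplus\bar\sigma L\oplus A^4
\]
is killed by $[a,-]$ for every $a\in L$. The Serre pairing is non-degenerate on $A'$. On $L\times\bar\sigma L$ this is the non-degeneracy of $\tau$. On $L\cdot L$ it holds because this space maps isomorphically onto $A^2_a$ for general $a$, and the induced pairing on $A^2_a$ is perfect.

So $A=A'\oplus A''$, where $A''$ is the orthogonal complement. The operators $[a,-]$ preserve $A''$, and define a self-dual complex
\[
A''^{1}\otimes\sO_L\longrightarrow A''^{2}\otimes\sO_L\longrightarrow A''^{3}\otimes\sO_L .
\]
It is generically exact, so its Euler characteristic is zero. At a point outside $L^{\rm jump}$ it is exact in degree $1$. It is then exact in degree $3$ by duality, and hence also in degree $2$.

Suppose $L^{\rm jump}$ has codimension at least $3$. By the acyclicity lemma and the Auslander--Buchsbaum formula, a three-term complex of vector bundles on a smooth variety which is exact outside codimension $3$ is exact. The differentials vanish at the origin, so $A''=0$ and $A^1=L$. Otherwise $L^{\rm jump}$ has a component of codimension $1$ or $2$, and this codimension is even by Lemma \ref{lem:linear}.
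\end{proof}

\begin{Thm}\label{thm:fiberedsmooth}
Let $X'=F(Y')$ be well fibered, and let $G$ be a finite $\mu_f$-stable limit sheaf on it. Then $\ext^1(G,G)=10$. Near $G$, the space $\Spl(X')$ is smooth and consists of limit sheaves, and $\tau$ is non-degenerate.
\end{Thm}

\begin{proof}
By Theorem \ref{thm:transform}, the above applies to $E=\Phi(G)$, and $\Phi$ identifies the completion of $\Spl(X')$ at $G$ with that of $C$. The closure $\overline P$ of $P_k$ is an irreducible component of $\Spl(X')$, by Lemma \ref{lem:ext}(1). So its formal branches at $G$ are $10$-dimensional components $L$ of $C$. The generic point of a branch maps to the generic point of $P_k$. Hence Lemma \ref{lem:ext}(1) also gives the hypotheses of Proposition \ref{prop:purity}.

Suppose that $\ext^1(G,G)>10$, and consider the closed subset of $\overline P$ where $\ext^1>10$. Its formal branches at $G$ are quaternionic subspaces, and by Proposition \ref{prop:purity} one of them has dimension $8$. Let $R$ be the corresponding irreducible component. The form $\tau$ is non-degenerate on this branch, so it is non-degenerate at a general point of $R$. A general sheaf $G'\in R$ is Cohen--Macaulay, because $G$ is. Moreover $\ext^1(G',G')\ge12$, as this number is even by Lemma \ref{lem:linear}.

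By Lemma \ref{lem:isotropic}, the general fibers of the support map $R\dashrightarrow\PP^5$ have dimension at most $4$. So the image has dimension at least $4$. The hyperplane sections of $Y'$ that are neither smooth nor one-nodal form a set of dimension at most $3$, by biduality. Thus Lemma \ref{lem:ext}(2) applies to $G'$, a contradiction.

Hence $\ext^1(G,G)=10=\dim\overline P$, and the other claims follow.
\end{proof}

\section{Modular compactifications}\label{sec:proofs}

\subsection{Smoothness}
We return to an arbitrary smooth cubic $Y$.

\begin{Prop}\label{prop:transfer}
Let $\lambda$ be numerically generic, and let $Y_H$ be singular. There is a well fibered $X'=X_\ell$ on which all sheaves of $M^\circ_{\vv_k}(X,\lambda)$ supported on $Z=Z_H$ are finite $\mu_f$-stable limit sheaves.
\end{Prop}

\begin{proof}
The point is to show that limit sheaves on $X$ are also limit sheaves on $X'$.

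The monodromy of the family of smooth $X_\ell$ preserves $N$ and $h$, so it acts on $N$ through a finite group. Let $\mathcal B$ be a connected finite \'etale cover of $\{\ell\mid Y_\ell\text{ is smooth}\}$ over which a multiple of $\lambda_N$ is the class of a line bundle, and lift $\DD$ to $\mathcal B$. Consider the flat family of surfaces of lines over $\mathcal B\times\PP^5$. The open subset $\mathcal U$ over which this line bundle is relatively ample contains $\mathcal B\times\{H\}$.

Let $\mathcal P\to\mathcal U$ be the closure of the union of the families $P_k$ in the relative moduli space of semistable sheaves on these surfaces. It is irreducible and projective over the smooth variety $\mathcal U$, and its general fiber is connected. So all its fibers are connected. Over $\mathcal B\times\{H\}$ the surface is constant, and the polarization is numerically a multiple of $\lambda|_Z$. Thus $\mathcal P|_{\mathcal B\times\{H\}}$ maps onto a connected subset $\Gamma$ of a moduli space of $\lambda$-semistable sheaves on $Z$.

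The set $\Gamma$ contains the sheaves in the statement. By properness, it also contains a limit sheaf of $X_\ell$ for every $\ell\in\DD$. All its members have support cycle $[Z]$ and slope \eqref{eq:slope}, so they are $\mu_\lambda$-stable by Lemma \ref{lem:numgeneric}.

Let $X'$ be given by Proposition \ref{prop:fibered}. The members of $\Gamma$ that are limit sheaves on $X'$ form a non-empty closed subset. This subset is open by Theorem \ref{thm:fiberedsmooth}, so it is all of $\Gamma$.
\end{proof}

\begin{Thm}\label{thm:smooth}
For any polarization $\lambda$, a $\mu_\lambda$-stable sheaf $G\in M^\circ_{\vv_k}(X,\lambda)$ is Cohen--Macaulay and has $\ext^1(G,G)=10$. In particular, $M_{\vv_k}(X,\lambda)$ is smooth at $G$.
\end{Thm}

\begin{proof}
By Lemmas \ref{lem:open} and \ref{lem:numgeneric}, we may assume that $\lambda$ is numerically generic. Let $Z_H$ be the support of $G$. If $Y_H$ is smooth, then $G\in P_k$, because $P_k$ is proper over the locus of smooth sections; we conclude by Lemma \ref{lem:ext}. Otherwise, take $X'$ as in Proposition \ref{prop:transfer}. Then $G$ is Cohen--Macaulay by Theorem \ref{thm:transform}. By Lemma \ref{lem:firstorder} and Theorem \ref{thm:fiberedsmooth},
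\[
\ext^1_X(G,G)=\ext^1_{X'}(G,G)=10=\dim P_k.\qedhere
\]
\end{proof}

\begin{Thm}\label{thm:HK}
If $\lambda$ is generic, then $M^\circ=M^\circ_{\vv_k}(X,\lambda)$ is a connected component of $M_{\vv_k}(X,\lambda)$. It is a hyper-K\"ahler manifold of type OG10, and the support map is a Lagrangian fibration.
\end{Thm}

\begin{proof}
By Theorem \ref{thm:smooth}, $M^\circ$ is a smooth connected component. As in Corollary \ref{cor:generic}, it does not change under a small perturbation of $\lambda$, so we take $\lambda$ numerically generic. The closure of the graph of the support map is bijective onto the smooth variety $M^\circ$. Hence the support map is a morphism $\rho:M^\circ\to\PP^5$, with connected fibers.

Let $Y_H$ be singular. By Proposition \ref{prop:transfer} and Theorem \ref{thm:fiberedsmooth}, the fiber $\rho^{-1}(H)$ injects into a smooth $10$-dimensional open subset of $\Spl(X')$ on which $\tau$ is non-degenerate. It is isotropic by Lemma \ref{lem:isotropic}. So $\rho$ is equidimensional. By Lemma \ref{lem:firstorder}, the tangent bundles of $M^\circ$ and $\Spl(X')$ have isomorphic pullbacks to any smooth curve mapping to this fiber. So $K_{M^\circ}$ has degree zero on all curves in the fiber.

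By \cite[Theorem 1.6 and Remark 1.14]{Sac}, for every smooth cubic the fibration $P_k$ is an open subset of a projective hyper-K\"ahler manifold $J$ of type OG10. The symplectic form of $J$ extends to a holomorphic $2$-form on $M^\circ$. Its fifth power vanishes on a canonical divisor $K\geq 0$ lying over the dual hypersurface $Y^\vee$. Every component of $K$ dominates $Y^\vee$, and $K$ has degree zero on the curves in the fibers. By Zariski's lemma, $K$ is a rational multiple of $\rho^*Y^\vee$. As $M^\circ$ has Kodaira dimension $0$, we get $K=0$.

So $M^\circ$ is symplectic. Being birational to $J$, it is simply connected with $h^{2,0}=1$, and it is deformation equivalent to $J$ by \cite[Theorem 4.6]{Huy99}. The fibration $\rho$ is Lagrangian because $P_k$ is a Lagrangian fibration over the locus of smooth sections.
\end{proof}

Together with Corollary \ref{cor:generic}, this proves Theorem \ref{thm:main}.

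\subsection{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}
Corollary \ref{cor:generic} and Theorem \ref{thm:main} give (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c) is clear.

Assume (c). Choose a very general pencil of cubics $Y_s$ with $Y_0=Y$, and let $s$ vary in a small disc. Let $\mathcal M$ be the closure of the union of the families $P_0$ in the relative moduli space for the Pl\"ucker polarization. It is integral, and flat and projective over the base, with connected fibers. By (c), the central fiber $\mathcal M_0$ is supported on the smooth variety $M^\circ_{\vv_0}(X,h)$. It is reduced along $P_0$, so it is smooth by Hironaka's lemma \cite[Lemma III.9.12]{Har}.

After shrinking the disc, $\mathcal M$ is a smooth family, and $Y_s$ satisfies (a) for $s\ne0$. For such $s$, the fiber $\mathcal M_s$ is an OG10 compactification of the intermediate Jacobian fibration of $Y_s$. As a projective deformation of these, $\mathcal M_0$ is also hyper-K\"ahler of type OG10.

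Let $\Lambda$ be the primitive lattice in $H^4(Y,\Z)$, with the sign of the form reversed. By \cite[Theorem D]{DMS}, for each $s\neq0$ there is an isometric embedding $\varphi:\Lambda\to H^2(\mathcal M_s,\Z)$ that respects the Hodge structures at $s$. Its image is the orthogonal complement of the unimodular plane spanned by the theta divisor and the pullback of a hyperplane, so it is an orthogonal direct summand. There are only countably many embeddings. So one of them works for uncountably many $s$ for which $Y_s$ has no primitive Hodge class. Its image is then orthogonal to the relatively ample class $\alpha$ of $\mathcal M$. By the identity theorem, it respects the Hodge structures at $s=0$ as well.

Let $\eta$ be the hyperplane class of $Y$. If $Y$ contains a plane $\Pi$, then $\Pi^2=3$. So $\varphi(3\Pi-\eta^2)$ has square $-24$, and its pairing with every integral class is divisible by $3$. If $Y$ contains a cubic scroll $R$, then $R^2=7$, so $\varphi(R-\eta^2)$ has square $-4$. In either case we obtain a $(1,1)$-class on $\mathcal M_0$ orthogonal to $\alpha$.

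By \cite[Section 5]{MoO}, a K\"ahler class on a manifold of type OG10 is orthogonal to no $(1,1)$-class of square $-4$, and to no $(1,1)$-class of divisibility $3$ and square $-6$ or $-24$. So $Y$ contains no plane and no cubic scroll, which is (a). \qed

\end{document}
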